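\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathsf m}
\newcommand{\lmin}{\lambda_{\min}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Growth rates and extinction probabilities of generalized urn models at non-equilibrium attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized P\'olya urns describe founding populations whose type frequencies track a mean limit ODE. Faure and Schreiber showed that such a population can establish at an attractor along which all temporal averages of the growth rate are positive, but they did not obtain linear growth. Under their hypotheses we prove that growth is linear, with an explicit profile, and that $N$ founders fail with probability exponentially small in $N$. Both conclusions have converses. For hyperbolic attractors with nondegenerate noise we treat the whole range in which establishment is possible. According as the least temporal average is positive, zero or negative, the extinction probability, averaged over founding states, is $e^{-\Theta(N)}$, $e^{-\Theta(\sqrt N)}$ or $\Theta(N^{-\theta})$, where $\theta$ is the positive zero of a pressure function. The lower envelope of the size after $n$ updates is respectively $n$, $n/\log\log n$, or given by a sharp integral test near $n/(\log n)^{1/\theta}$. An example shows that hyperbolicity cannot be dropped.
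\end{abstract}

\section{Introduction}

A population founded by a few colonists may take off or disappear. When its members interact, the outcome depends on the mixture of types as well as on their number. Schreiber (2001) modeled this by urns in which balls can be both added and removed, and related the frequencies in a growing urn to a mean limit ordinary differential equation (ODE). Once establishment is known to be possible, two quantities matter: the probability that $N$ founders fail, and the size $|z(n)|$ of a successful population after $n$ updates.

Bena\"im, Schreiber and Tarr\`es (2004) treated attractors on which the growth rate is positive at every point. They obtained linear growth and a failure probability $O(1/N)$. Faure and Schreiber (2015) required only that all temporal averages of the growth rate be positive. Their proof also gives $O(1/N)$, but linear growth is replaced by the weaker property $\sum_n|z(n)|^{-1-\delta}<\infty$ for all $\delta>0$. We know of no later improvement of their theorem. The criteria of Adam (2016) and Kersting (2017) concern near-critical growth along a fixed direction.

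Here we show that the hypothesis of Faure and Schreiber implies linear growth and an exponentially small failure probability, and that it is the exact condition for these conclusions (Theorem~\ref{th:linear}). We then go beyond that hypothesis. A chaotic attractor may carry periodic orbits along which the population stagnates or declines, although typical orbits make it grow. For hyperbolic attractors we find the resulting order of the extinction probability (Theorem~\ref{th:fail}) and the lower envelope of $|z(n)|$ (Theorem~\ref{th:env}), including the borderline case.

The closest antecedent of Theorem~\ref{th:fail} is due to Grey and Lu (1993), who found the same three orders for branching processes in an i.i.d.\ environment. In an urn, the environment is the composition of the population itself, and it is perturbed more strongly as the population shrinks. Our main tool is a two-sided comparison of the urn with the Sinai--Ruelle--Bowen (SRB) measure that holds over an infinite horizon and down to bounded sizes. It builds on the limit theorems of Kurtz (1971), the shadowing argument of Bowen (1975), the volume lemma of Bowen and Ruelle (1975), and Kifer's (1988) method of estimating the probability of following an orbit. The estimates under the SRB measure adapt the Cram\'er--Lundberg change of measure, as used for perpetuities by Kesten (1973) and Goldie (1991).

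Section 2 describes the models and the earlier theorem. Section 3 states and proves the main results. Section 4 gives applications and the non-hyperbolic example. The technical estimates are proved in the Appendix.

\section{Generalized Urn Models}

\subsection{The Urn Models}

For $w\in\R^k$ put $|w|=\sum_i|w^i|$ and $\alpha(w)=\sum_iw^i$. Let $\|\cdot\|$ be the Euclidean norm and $S_k=\{x\in\R^k_+:|x|=1\}$. The urn is a Markov chain $z(n)$ on $\Z_+^k$ with kernel $\Pi$. Its frequencies are $x(n)=z(n)/|z(n)|$, with $x(n)=0$ if $z(n)=0$. We always assume:
\begin{itemize}
\item[(A1)] $|z(n+1)-z(n)|\le m$ for some integer $m$.
\item[(A2)] There are Lipschitz maps $p_w:S_k\to[0,1]$, for $w\in\Z^k$ with $|w|\le m$, such that $\Pi(z,z+w)=p_w(z/|z|)+O(1/|z|)$.
\end{itemize}
We write $\P_z$ for the law started at $z$. The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

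\subsection{Mean Limit ODEs}

The mean limit ODE and the growth rate are
\[
\dot x=g(x)=\sum_wp_w(x)(w-x\alpha(w)),\qquad f(x)=\sum_wp_w(x)\alpha(w).
\]
Let $x.t=\phi_t(x)$ be the solution starting at $x$, and put $F_t(x)=\int_0^tf(x.s)\,ds$. Throughout, $\A$ is an attractor, that is, a compact invariant set attracting a neighborhood uniformly, and $B(\A)$ is its basin. A point is \emph{attainable} if the chain can reach arbitrarily large states with frequencies arbitrarily close to it. Let $L$ be the limit set of $x(n)$, and define
\[
\G=\Big\{\sum_n\max(1,|z(n)|)^{-1-\delta}<\infty\ \text{ for all }\delta>0\Big\},\qquad \G_\A=\G\cap\{L\subset\A\}.
\]
We call $\G_\A$ \emph{establishment at $\A$}.

\begin{theorem}[Faure and Schreiber, 2015]\label{th:FS}
If $\liminf_{t\to\infty}F_t(x)/t>0$ for all $x\in B(\A)$, and $B(\A)$ contains an attainable point, then $\P(\G_\A)>0$.
\end{theorem}

For a compact invariant set $K$, let $\lmin(K)$ be the minimum of $\nu(f)=\int f\,d\nu$ over the invariant probability measures on $K$. Write $\lmin=\lmin(\A)$. The growth hypothesis of Theorem~\ref{th:FS} is equivalent to $\lmin>0$. One implication follows from Birkhoff's theorem. For the other, note that limits of empirical measures of long orbit segments starting in a compact subset of $B(\A)$ are invariant and carried by $\A$. Hence $\liminf F_t/t\ge\lmin$, uniformly on such subsets.

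The probabilities of failure and of extinction are
\[
q(z)=1-\P_z(\G_\A),\qquad q_0(z)=\P_z(z(n)=0\text{ for all large }n)\le q(z).
\]
Some statements use two further assumptions, the second only for lower bounds on $q_0$.
\begin{itemize}
\item[(A3)] $\A$ lies in the interior of $S_k$, the $p_w$ are $C^2$ near $\A$, and $\{w:p_w(x)>0\}$ spans $\R^k$ for each $x\in\A$.
\item[(A4)] The state $0$ is absorbing, and $\inf_{z\ne0}\P_z(|z(1)|<|z|)>0$.
\end{itemize}

\subsection{Hyperbolic Attractors}

We call $\A$ \emph{hyperbolic} if it is transitive, contains no equilibrium, and has a continuous invariant splitting $E^s\oplus\R g\oplus E^u$ with $E^s$ uniformly contracted and $E^u$ uniformly expanded. For $b\in\A$ put
\[
\Phi_t(b)=\log\big|\det D\phi_t|_{E^u(b)}\big|,\qquad B_n(b,r)=\{b'\in\A:\|b'.j-b.j\|\le r,\ j=0,\dots,n\}.
\]
Define the pressure
\[
P(s)=\sup_\nu\big(h_\nu-\nu(\Phi_1)-s\,\nu(f)\big),
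\]
where $\nu$ ranges over the invariant probability measures on $\A$ and $h_\nu$ is the entropy of $\phi_1$. The following facts are classical for $C^2$ flows (Bowen and Ruelle, 1975; Franco, 1977; Fisher and Hasselblatt, 2019).
\begin{itemize}
\item[(H1)] $\sup\{|F_n(b)-F_n(b')|:n\ge0,\ b\in\A,\ b'\in B_n(b,r)\}\to0$ as $r\to0$.
\item[(H2)] $P(0)=0$, and this supremum is attained by a unique measure $\mu$, the SRB measure. It is ergodic, it gives the temporal averages of Lebesgue almost every point of $B(\A)$, and $P'(0)=-\mu(f)$.
\item[(H3)] For each small $r$, $\mu(B_n(b,r))\asymp e^{-\Phi_n(b)}$, uniformly in $b$ and $n$.
\end{itemize}
If $\lmin<0<\mu(f)$, the convex function $P$ has a unique positive zero, which we denote by $\theta$.

\section{Main results}

Part (a) of our first theorem strengthens Theorem~\ref{th:FS} with no additional hypothesis. Parts (b) and (c) are converses.

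\begin{theorem}[Positive average growth and linear growth]\label{th:linear}
Assume (A1) and (A2), and let $\A$ be any attractor.
\begin{itemize}
\item[(a)] Suppose $\lmin>0$. For each compact $K\subset B(\A)$, we have $q(z)\le Ce^{-c|z|}$ whenever $z/|z|\in K$. Almost surely on $\{|z(n)|\to\infty,\ L\subset\A\}$,
\[
\frac{n}{|z(n)|}-R(x(n))\to0,\qquad\text{where }R(x)=\int_0^\infty e^{F_{-t}(x)}\,dt\quad(x\in\A),
\]
and $R$ is extended continuously off $\A$. In particular, under the hypotheses of Theorem~\ref{th:FS},
\[
\P\big(\liminf_n|z(n)|/n>0\text{ and }L\subset\A\big)>0.
\]
\item[(b)] Almost surely on $\{\liminf|z(n)|/n>0\}$, we have $\lmin(L)>0$.
\item[(c)] Suppose $\lmin\le0$, and assume (A3) and (A4). There is $b\in\A$ such that $q_0(z)\ge e^{-C\sqrt{|z|}}$ whenever $\|z/|z|-b\|\le|z|^{-1/2}$.
\end{itemize}
\end{theorem}

For a hyperbolic attractor we assume only $\mu(f)>0$. This is the whole relevant range, since otherwise $\P(\G_\A)=0$ (see the remark after Corollary~\ref{cor:null}). Fix a sufficiently small $\rho>0$, and put
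\[
V=\{x\in S_k:\dist(x,\A)\le\rho\},\qquad \mathcal Z_N=\{z\in\Z_+^k:N\le|z|\le2N,\ z/|z|\in V\}.
\]
Let $\bar q(N)$ and $\bar q_0(N)$ be the averages of $q$ and $q_0$ over $\mathcal Z_N$.

\begin{theorem}[Extinction probabilities]\label{th:fail}
Assume (A1)--(A4), and let $\A$ be hyperbolic with $\mu(f)>0$. For large $N$:
\begin{itemize}
\item[(i)] if $\lmin>0$, then $e^{-CN}\le\bar q_0(N)\le\bar q(N)\le e^{-cN}$;
\item[(ii)] if $\lmin=0$, then $e^{-C\sqrt N}\le\bar q_0(N)\le\bar q(N)\le e^{-c\sqrt N}$;
\item[(iii)] if $\lmin<0$, then $cN^{-\theta}\le\bar q_0(N)\le\bar q(N)\le CN^{-\theta}$.
\end{itemize}
The upper bounds do not need (A4), and in (i) and (ii) they hold for $q(z)$ at every $z\in\mathcal Z_N$. With or without (A4), $\P(\G_\A)>0$ if $B(\A)$ contains an attainable point.
\end{theorem}

In case (iii) we do not determine $q(z)$ for individual states.

\begin{theorem}[Lower envelope of the population size]\label{th:env}
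Assume (A1)--(A3), and let $\A$ be hyperbolic with $\mu(f)>0$. Let $\psi$ be positive and nondecreasing. For every initial state, almost surely on $\G_\A$:
\begin{itemize}
\item[(i)] if $\lmin>0$, then $0<\liminf|z(n)|/n<\infty$;
\item[(ii)] if $\lmin=0$, then $0<\liminf|z(n)|(\log\log n)/n<\infty$;
\item[(iii)] if $\lmin<0$, then
\[
\liminf_{n\to\infty}\frac{|z(n)|\,\psi(\log n)}{n}=
\begin{cases}\infty&\text{if }\int^\infty\psi(t)^{-\theta}dt<\infty,\\[2pt] 0&\text{if }\int^\infty\psi(t)^{-\theta}dt=\infty.\end{cases}
\]
\end{itemize}
\end{theorem}

Section 3.1 collects the estimates that we need. The theorems are proved in Sections 3.2--3.4.

\subsection{Key estimates}

Let $Z(t)$ be the continuous-time chain that makes an update at rate $\max(1,|z|)$ in state $z$. Thus $Z(t)=z(n(t))$, where $n(t)$ counts the updates. Put $\Lambda(z)=(z/|z|,\log|z|)$ and
\[
Y(t)=(X(t),U(t))=\Lambda(Z(t)),\qquad\Psi_t(x,u)=(x.t,\,u+F_t(x)).
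\]
We identify the affine space of the pairs $(x,u)$ with $\R^k$. The error in the $j$th unit of time is
\[
D_j=\sup_{0\le t\le1}\|Y(j+t)-\Psi_tY(j)\|.
\]
When $Z(t)=0$, we set $U(t)=-\infty$ and regard distances to $Y(t)$ as infinite.

\begin{lemma}\label{lm:conc}
For each $T>0$ there are $c,C$ such that, for $z\ne0$ and $0<s\le1$,
\[
\P_z\Big(\sup_{t\le T}\|Y(t)-\Psi_tY(0)\|>s\Big)\le Ce^{-c|z|s^2}.
\]
\end{lemma}

\begin{lemma}\label{lm:path}
Almost surely on $\G$, we have $n(t)\sim\int_0^t|Z(s)|\,ds$ and, for every $\delta>0$,
\[
\sum_j\min(1,e^{-\delta U(j)})<\infty,\qquad D_j\le e^{(\delta-1/2)U(j)}\ \text{ for all large }j.
\]
\end{lemma}

In particular $D_j\to0$ on $\G$. So $X$ is an asymptotic pseudotrajectory, and $L$ is invariant (Bena\"im, 1999).

The next lemma is a local limit theorem with a little smoothing. Put $\beta=3/(10(k+4))$ and $\gamma=\beta/(k+1)$. Let $\omega$ be a random vector, independent of the urn, with a smooth density supported in the unit ball.

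\begin{lemma}\label{lm:llt}
Assume (A3). There is a $C^1$ map $\sigma$ from a neighborhood of $\A$ to the invertible matrices with the following property. Let $z/|z|$ be near $\A$, let $N=|z|$ be large, and let $y=(x,u)=\Lambda(z)+O(N^{-1/2-\beta})$. Under $\P_z$, the vector $\xi$ defined by
\[
Y(1)+N^{-1/2-\beta}\omega=\Psi_1(y)+e^{-u/2}\sigma(x)\xi
\]
has a (sub-probability) density that differs from the standard Gaussian density by $O(N^{-\beta})$, uniformly.
\end{lemma}

For the rest of this subsection, $\A$ is hyperbolic and (A3) holds. Whenever we work with a hyperbolic attractor, we speed up the clock by a large constant factor, fixed in Section 5.3. This multiplies $g$, $f$ and the update rate by that factor, and changes neither $z(n)$ nor $\theta$. The constant $\epsilon_0\le\rho/2$ is chosen sufficiently small after $\rho$.

\begin{lemma}\label{lm:shadow}
If $X(0)\in V$ and $\sum_{j<n}D_j\le\epsilon_0$, then $X(j)\in V$ for $j\le n$, and some $y\in\A\times\R$ satisfies $\|Y(j)-\Psi_jy\|\le C\rho$ for $j\le n$. The constant $C$ is independent of $n$ and $\rho$.
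\end{lemma}

Define
\[
\Omega_n=\Big\{\sum_{j<n}e^{-\gamma U(j)}\le\epsilon_0,\ \text{ and }D_j\le e^{(\gamma-1/2)U(j)}\text{ for all }j<n\Big\},\qquad\Omega_\infty=\bigcap_n\Omega_n.
\]
On $\Omega_n$ we have $\sum_{j<n}D_j\le\epsilon_0$. For a set $E$ of finite real sequences, let $E^+$ consist of the sequences at uniform distance less than $3$ from a member of $E$ of the same length.

\begin{proposition}\label{pr:comp}
Let $N$ be large, $\ell=\log N$, and $E$ any set of finite real sequences.
\begin{itemize}
\item[(a)] If $z(0)\in\mathcal Z_N$ and $\P(z(0)=z)\le\kappa N^{-k}$ for all $z$, then
\[
\P\big(\exists n:\ \Omega_n\text{ holds and }(U(j)-\ell)_{j\le n}\in E\big)\le C\kappa\,\mu\big(\exists n:(F_j)_{j\le n}\in E^+\big).
\]
\item[(b)] If $z(0)$ is uniform on $\mathcal Z_N$, and every $(s_j)_{j\le n}$ in the Borel set $E$ satisfies $\sum_{j<n}e^{-\gamma(\ell+s_j)}\le\epsilon_0$, then
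\[
\P\big(\exists n:(U(j)-\ell)_{j\le n}\in E^+\big)\ge c\,\mu\big(\exists n:(F_j)_{j\le n}\in E\big).
\]
\end{itemize}
\end{proposition}

In (a) we can take $\kappa=C$ for the uniform law, and $\kappa=N^k$ for a single state.

\begin{corollary}\label{cor:null}
Let $\mathcal N\subset\R^{\mathbb N}$ be a Borel set, stable under addition of bounded sequences, with $\mu((F_j)_j\in\mathcal N)=0$. Then $\P_z(\Omega_\infty,\ (U(j))_j\in\mathcal N)=0$ for all large $z$ with $z/|z|\in V$.
\end{corollary}

\begin{proof}
By inner regularity it suffices to treat the event $(U(j)-\ell)_j\in K$, where $K\subset\mathcal N$ is compact in the product topology. Apply Proposition~\ref{pr:comp}(a) to the set $K_n$ of truncations at time $n$. The sets $\{(F_j)_{j\le n}\in K_n^+\}$ decrease. By compactness, on their intersection $(F_j)_j$ is within $3$ of a member of $K$. Their measures therefore tend to $0$.
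\end{proof}

By Lemma~\ref{lm:path}, almost every path in $\G_\A$ has an integer time shift that starts at a large state with frequencies in $V$ and lies in $\Omega_\infty$. If $\mu(f)\le0$, then $\mu(F_j\to\infty)=0$ (Kesten, 1975), so the corollary gives $\P(\G_\A)=0$.

The last estimates concern the ODE alone. For $s>0$ put
\[
I_s=\sum_{j\ge0}e^{-sF_j},\qquad R_n=\sum_{j=0}^ne^{F_j-F_n}.
\]

\begin{lemma}\label{lm:srb}
Suppose $\lmin\le0<\mu(f)$, and fix $s>0$. Then $\mu(F_n\le cn)\le Ce^{-cn}$. Moreover:
\begin{itemize}
\item[(a)] If $\lmin=0$, then $F_n\ge-C$ on $\A$, $\mu(I_s>r)\le Ce^{-cr}$, and $0<\limsup R_n/\log n<\infty$ $\mu$-almost everywhere.
\item[(b)] If $\lmin<0$, then
\begin{gather}
\sum_n\mu(|F_n+a|\le1)\le Ce^{-\theta a},\qquad\mu(I_s>e^{sa})\le Ce^{-\theta a}\qquad(a\in\R),\label{eq:up}\\
\mu\Big(\exists n:\ F_n\le-a,\ \sum_{j\le n}e^{-s(F_j+a)}\le C\Big)\ge ce^{-\theta a}\qquad(a\ge0).\label{eq:low}
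\end{gather}
For positive nondecreasing $\psi$, $\limsup R_n/\psi(n)$ is $\mu$-almost everywhere $0$ or $\infty$ according as $\int^\infty\psi^{-\theta}$ converges or diverges.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{th:linear}}

(a) We may assume that $K$ is a neighborhood of $\A$. Choose $T$ and $s\in(0,1]$ such that $F_T\ge2$ on $K$, the closed $s$-neighborhood of $K.T$ in $S_k$ lies in $K$, and that of $K.[0,T]$ lies in $B(\A)$. Apply Lemma~\ref{lm:conc} on successive intervals of length $T$. While the errors are at most $s$, we have $X(jT)\in K$ and $U((j+1)T)\ge U(jT)+1$. So they are all at most $s$, except with probability at most
\[
\sum_{j\ge0}C\exp(-c|z|e^j)\le Ce^{-c|z|}.
\]
In that case
\begin{equation}\label{eq:rise}
U(t)-U(t')\ge(t-t')/T-C\qquad(t'\le t).
\end{equation}
Hence $\G$ holds almost surely (see Section 5.1). Then $L$ is a compact invariant subset of $B(\A)$, so $L\subset\A$. This proves the bound on $q$.

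Let $\mathcal E$ be the shift-invariant event that \eqref{eq:rise} holds for all large $t'\le t$, with some constant. On $\{|z(n)|\to\infty,\ L\subset\A\}$ we have $\P_{Z(t)}(\mathcal E)\to1$. By L\'evy's zero--one law, $\mathcal E$ holds almost surely there. Lemma~\ref{lm:path} then gives
\[
\frac{n(t)}{|Z(t)|}\sim\int_0^te^{U(t-v)-U(t)}\,dv.
\]
Suppose $t_i\to\infty$ and $X(t_i)\to x\in\A$. Since $D_j\to0$, for each $v$ we have $X(t_i-v)\to x.(-v)$ and $U(t_i-v)-U(t_i)\to F_{-v}(x)$. By \eqref{eq:rise} and dominated convergence, the integral tends to $R(x)$. The integral defining $R$ converges uniformly on $\A$, so $R$ is continuous and positive. The remaining assertions of (a) follow, the last one by the Markov property at a large reachable state.

(b) Linear growth implies $\G$. Put $J(t)=\int_0^t|Z(v)|\,dv$. By Lemma~\ref{lm:path} and (A1), $J'=|Z|\asymp J$ for large $t$, with random constants. So $U-\log J$ is eventually bounded and $(\log J)'\ge c$. Thus $U(t+v)-U(t)\ge cv-C$ for large $t$. Passing to limit points gives $F_v\ge cv-C$ on $L$, and hence $\lmin(L)\ge c$.

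(c) Some $b\in\A$ has $F_j(b)\le0$ for all integers $j\ge1$. Otherwise, by compactness, every orbit in $\A$ would gain a fixed positive amount within a bounded time, and concatenation would give $\lmin>0$.

Suppose that $M=|Z(j)|$ exceeds a large constant $M_0$ and that $\|X(j)-b.j\|\le M^{-1/2}$. The point
\[
\big(b.(j+1),\ U(j)+F_1(b.j)-2M^{-1/2}\big)
\]
is within $CM^{-1/2}$ of $\Psi_1Y(j)$. By Lemma~\ref{lm:llt}, $Y(j+1)$ falls within a small fixed multiple of $M^{-1/2}$ of it with conditional probability at least $c$. When this happens,
\[
\|X(j+1)-b.(j+1)\|\le|Z(j+1)|^{-1/2},\qquad U(j+1)\le U(j)+F_1(b.j)-e^{-U(j)/2}.
\]
Along a run of such steps, $v_j=U(j)-F_j(b)\ge U(j)$ satisfies $v_{j+1}\le v_j-e^{-v_j/2}$. So $e^{v_j/2}$ decreases by at least $1/4$ at each step. With probability at least $c^{4\sqrt{|z|}+1}$, the size therefore falls to $M_0$ or less. From there, (A4) gives extinction with probability bounded below. \qed

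\subsection{Proof of Theorem \ref{th:fail}}

Assumption (A4) gives $q_0(z)\ge c^{|z|}$. Since $\#\mathcal Z_N\asymp N^k$, part (i) and the lower bound in (ii) now follow from Theorem~\ref{th:linear}.

On $\Omega_\infty$ we have $X(j)\in V$ and $D_j\to0$, so $L\subset\A$. By Corollary~\ref{cor:null} and Birkhoff's theorem, $U(t)/t\to\mu(f)>0$ almost surely there. Hence $q(z)\le\P_z(\Omega_\infty^c)$. If $\Omega_\infty$ fails, then for some $n$ the event $\Omega_n$ holds together with one of the following:
\begin{align}
&\sum_{j\le n}e^{-\gamma U(j)}>\epsilon_0;\label{eq:f1}\\
&\sum_{j\le n}e^{-\gamma U(j)}\le\epsilon_0\quad\text{and}\quad D_n>e^{(\gamma-1/2)U(n)}.\label{eq:f2}
\end{align}

\emph{Case (iii).} Let $z(0)$ be uniform on $\mathcal Z_N$. By Proposition~\ref{pr:comp}(a) and \eqref{eq:up}, alternative \eqref{eq:f1} has probability at most $C\mu(I_\gamma>cN^\gamma)\le CN^{-\theta}$. In \eqref{eq:f2} we have $U(n)\ge0$. By Lemma~\ref{lm:conc}, Proposition~\ref{pr:comp}(a) and \eqref{eq:up}, that alternative has probability at most
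\[
C\sum_{i\ge0}\exp(-ce^{2\gamma i})\sum_n\P\big(\Omega_n,\ i\le U(n)<i+1\big)\le C\sum_{i\ge0}\exp(-ce^{2\gamma i})\,e^{-\theta(\ell-i)}\le CN^{-\theta}.
\]

For the lower bound, let $E$ be the set of sequences described in \eqref{eq:low}, with $s=\gamma$ and $a=\ell-u_*$. If the constant $u_*$ is large, these sequences satisfy $\sum_je^{-\gamma(\ell+s_j)}\le Ce^{-\gamma u_*}\le\epsilon_0$. By Proposition~\ref{pr:comp}(b), $U$ falls below $u_*+3$ with probability at least $cN^{-\theta}$. Now apply (A4).

\emph{Upper bound in case (ii).} Fix $z\in\mathcal Z_N$. By Proposition~\ref{pr:comp}(a) and Lemma~\ref{lm:srb}(a), alternative \eqref{eq:f1} has probability at most $CN^k\exp(-cN^\gamma)$. By Lemmas~\ref{lm:shadow} and \ref{lm:srb}(a),
\begin{equation}\label{eq:floor}
\sum_{j<n}D_j\le\epsilon_0\quad\Longrightarrow\quad X(n)\in V\ \text{ and }\ U(n)\ge\ell-C_1 .
\end{equation}
So on $\Omega_n$, the conditional probability that $D_n>e^{(\gamma-1/2)U(n)}$ is at most $C\exp(-cN^{2\gamma})e^{-\gamma U(n)}$. Summing over $n$ under the constraint in \eqref{eq:f2} gives the preliminary bound
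\begin{equation}\label{eq:prelim}
q(z)\le\P_z(\Omega_\infty^c)\le C\exp(-c|z|^\gamma).
\end{equation}
Put $K=1/(2\gamma)$. By \eqref{eq:prelim}, it suffices to reach a state with $U>K\ell$ and $X\in V$ with probability at least $1-e^{-c\sqrt N}$.

Let $n_1=\lceil C_2\ell\rceil$ with $C_2$ large. For any state $z'$ with frequencies in $V$ and $\ell-C_1\le\log|z'|\le K\ell$, Proposition~\ref{pr:comp}(a), Lemma~\ref{lm:srb} and \eqref{eq:prelim} give
\begin{equation}\label{eq:block}
\P_{z'}(U(n_1)\le K\ell)\le\P_{z'}(\Omega_\infty^c)+CN^{kK}\mu(F_{n_1}\le K\ell)\le1/N.
\end{equation}
Let $\tau$ be the first $n$ with $\sum_{j<n}D_j>\epsilon_0$, and let $T=\lfloor\delta\sqrt N\rfloor$. On $\{n<\tau\}$, \eqref{eq:floor} and Lemma~\ref{lm:conc} bound the conditional expectation of $\exp(\sqrt N\min(D_n,1))$ by a constant $C_3$. Hence, for small $\delta$,
\[
\P_z(\tau\le T)\le C_3^Te^{-\epsilon_0\sqrt N}\le e^{-\epsilon_0\sqrt N/2}.
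\]
On the other hand, \eqref{eq:floor} and \eqref{eq:block}, applied at multiples of $n_1$, give
\[
\P_z\big(\tau>T,\ U(j)\le K\ell\text{ for all }j\le T\big)\le N^{-\lfloor T/n_1\rfloor}\le e^{-c\sqrt N}.
\]
This proves (ii).

\emph{Attainability.} The set of attainable points is closed, and it is forward invariant by Lemma~\ref{lm:conc}. If it meets $B(\A)$, it therefore contains some $b\in\A$. Choose a basis $w_1,\dots,w_k$ with $p_{w_i}(b)>0$, and a large reachable state $z$ with $z/|z|$ close to $b$. For a small fixed $\epsilon$, all states $z+\sum_in_iw_i$ with $0\le n_i\le\epsilon|z|$ are reachable. They form a fraction of $\mathcal Z_N$, $N=2|z|/3$, that is bounded below. Since $\bar q(N)\to0$, one of them has $q<1$. \qed

\subsection{Proof of Theorem \ref{th:env}}

Part (i) follows from Theorem~\ref{th:linear}(a). For (ii) and (iii), define $R_n(u)=\sum_{j\le n}e^{u_j-u_n}$ for a sequence $u$. Call $u$ \emph{typical} if $u_j/j\to\mu(f)$ and $R_n(u)$ has the behavior asserted almost everywhere in Lemma~\ref{lm:srb}. In case (iii) we require this for every function $t\mapsto\psi(rt)$ with $r>0$ rational. These functions all give the same outcome in the integral test.

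Adding a bounded sequence does not affect typicality. By Corollary~\ref{cor:null}, the remark after it and the Markov property, almost every path in $\G_\A$ has an integer $j_0$ for which $u=(U(j_0+j))_j$ is typical. By Lemma~\ref{lm:path},
\[
\frac{n(t)}{|Z(t)|}\asymp R_{\lfloor t\rfloor-j_0}(u),\qquad\log n(t)\sim\mu(f)\,t\qquad(t\to\infty).
\]
Since $n(t)$ takes every nonnegative integer value and $\psi$ is monotone, (ii) and (iii) follow. \qed

\section{Applications}

\subsection{Replicator and selection-mutation processes}

Faure and Schreiber (2015, Section 4) verify the hypothesis of Theorem~\ref{th:FS} for replicator processes, including hypercycles, and for limit cycles of selection-mutation processes. By Theorem~\ref{th:linear}(a), growth is linear in all these cases, even if $f$ is negative on part of the attractor. On a cycle of period $T$,
\[
R(x)=\frac1{1-e^{-F_T(x)}}\int_0^Te^{F_{-t}(x)}\,dt,\qquad\frac{d}{dt}R(x.t)=1-f(x.t)R(x.t).
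\]
On establishment, $L$ is the whole cycle. So the limit points of $|z(n)|/n$ fill the interval $[1/\max R,\,1/\min R]$, and $|z(n)|/n$ converges exactly when $f$ is constant on the cycle.

\subsection{A non-hyperbolic attractor}

One might hope that Theorem~\ref{th:fail} extends to every attractor for which Lebesgue almost all orbits have positive average growth. In fact establishment can then be impossible. The flow below is of the contracting Lorenz type (Rovella, 1993). The effect of noise at its saddle is familiar from heteroclinic networks (Bakhtin, 2011).

\begin{proposition}
There are an urn with $k=4$ and an attractor $\A$, satisfying (A1)--(A3), such that $F_t(x)/t\to1$ for Lebesgue almost every $x\in B(\A)$, while $q(z)=1$ for every $z$.
\end{proposition}

\begin{proof}
\emph{Construction.} Near $Q=[-1,1]^3$ take the vector field $(v_1,-3v_2,-3v_3)$. Join the right face $v_1=1$ and the left face $v_1=-1$ to the top face by two disjoint smooth flow tubes, with transition maps
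\[
(1,v_2,v_3)\mapsto(v_3/4,\pm v_2/4,1),\qquad(-1,v_2,v_3)\mapsto(3/4+v_3/8,\pm v_2/8,1).
\]
The signs are fixed by orientation. The return map of the top face acts on the first coordinate by $a\mapsto a^3/4$ for $a>0$, and by $a\mapsto3/4+|a|^3/8$ for $a<0$. So the right separatrix of the origin is a homoclinic loop, and it attracts every orbit in $Q$ off the stable manifold. The origin and its two separatrices form an attractor $\A$.

Choose a point $o$ of the left separatrix and a small ball about it inside the left tube. Multiply the field by a smooth nonnegative function that vanishes only at $o$ and equals $1$ outside the ball, and call the result $g$. Let $f$ be smooth, equal to $1$ outside the ball and to $-M$ near $o$, with $M$ large. Almost every orbit still converges to the loop, so $F_t/t\to1$ almost everywhere.

Embed the construction affinely in the interior of $S_4$. For a large integer $J$ and the standard basis $(e_i)$, put
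\[
p_{\pm Je_i}=\chi\cdot\Big(\frac18\pm\frac{g^i+x^if}{2J}\Big),\qquad p_0=1-\chi,
\]
where $\chi$ is a smooth cutoff equal to $1$ near $\A$. Suppress jumps that leave $\Z^4_+$. This urn has mean field $g$ and growth rate $f$ near $\A$.

\emph{Passages.} Suppose $\P_z(\G_\A)>0$. On this event, at late times, $U$ is large and $D_j\le e^{-U(j)/3}$. A \emph{passage} runs from the top face to the right or left face. Suppose one starts at time $0$ with $v_1=a$ and $U=u$. While it lasts, variation of constants gives $U(t)=u+t+o(1)$ and
\begin{equation}\label{eq:pass}
v_1(t)=e^t\big(a+O(e^{-u/3})\big),\qquad v_i(t)=e^{-3t}v_i(0)+O(e^{-U(t)/3})\quad(i=2,3).
\end{equation}
We also use the following fact.

$(*)$ For each $r$, from a large state in a passage with $v_1\le r|Z|^{-1/2}$, the passage ends on the left with probability at least $c(r)$.

Indeed, for any $r'$, Lemma~\ref{lm:llt} shows that $v_1\le-r'|Z|^{-1/2}$ holds, at once or one time unit later, with probability bounded below. If $r'$ is large, then by Lemma~\ref{lm:conc} the later errors, whose total effect is $O(\sum_je^{-j}D_j)$, cancel at most half of this value with probability at least $1/2$.

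By $(*)$, its mirror image and L\'evy's zero--one law, every passage ends almost surely on $\G_\A$. The urn cannot stay in a tube forever, because it would converge to $o$ and $U$ would tend to $-\infty$. So there are infinitely many passages.

\emph{All late passages end on the right.} Call a passage \emph{close} if $|a|\le e^{-u/4}$. It then lasts a time $t\ge u/4-1$, so $e^{-3t}=O(e^{-(u+t)/2})$. By \eqref{eq:pass}, it ends within $O(e^{-U/3})$ of a separatrix.

Suppose that a late close passage ends on the left. Let $d_j$ be the distance from $X(j)$ to the corresponding solution on the separatrix, which tends to $o$. Near $o$ we have $d_{j+1}\le C_0d_j+e^{-U(j)/3}$ and $U(j+1)\le U(j)-M+1$, with $C_0$ independent of $M$. For large $M$, it follows that $d_je^{U(j)/3}$ stays bounded by a constant. The urn then never leaves the vicinity of $o$, which is impossible. So every late close passage ends on the right, and the next passage is close too.

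Suppose instead that no late passage is close. By \eqref{eq:pass}, after at most one of them $a$ is positive, and successive passages satisfy $0<a'\le a^3/2$ and $u'=u+\log(1/a)+O(1)$. Thus $\log(1/a_i)$ at least triples at each passage, and $u_i\le u_0+\frac12\log(1/a_i)+O(i)$. This makes the $i$th passage close for large $i$, a contradiction. Hence all late passages are close and end on the right.

\emph{Contradiction.} In such a passage, restart the clock at the first integer time with $v_1\ge e^{-U/4}$. Put $u=U(0)$ and $T=\log(1/v_1(0))=u/4+O(1)$. Let $T_1=T+O(1)$ be an integer time shortly after the ODE solution returns to the top face. With conditional probability close to $1$, we have $D_j\le e^{-U(j)/3}$ for $j<T_1$. On that event the next passage is under way at time $T_1$, and
\[
|v_1(T_1)|\le Ce^{-3T}+C\sum_{j<T_1}e^{-3(T-j)}D_j .
\]
By Lemma~\ref{lm:conc}, the right side has expectation $O(e^{-(u+T)/2})$ on that event. By Markov's inequality and $(*)$, the next passage ends on the left with conditional probability bounded below. L\'evy's zero--one law then gives infinitely many left exits, a contradiction.
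\end{proof}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lm:conc} and \ref{lm:path}}

The field $G(z)=|z|\sum_wp_w(z/|z|)w$ is Lipschitz on $\R^k_+$. The map $\Lambda$ sends solutions of $\dot\zeta=G(\zeta)$ to orbits of $\Psi$, and $e^{-mt}\le|\zeta(t)|/|\zeta(0)|\le e^{mt}$. By (A2),
\[
Z(t)=z+\int_0^t\big(G(Z(v))+O(1)\big)\,dv+M(t),
\]
where $M$ is a martingale with bounded jumps. Stop when $|Z|$ exceeds $2e^{mT}|z|$. Until then the jump rate is $O(|z|)$. Bernstein's inequality gives $\sup_{t\le T}\|M(t)\|\le s'|z|$ except with probability $Ce^{-c|z|s'^2}$, for $s'\le1$. Gronwall's inequality then gives $\|Z-\zeta\|\le C(s'|z|+1)$, where $\zeta(0)=z$. Take $s'$ to be a small multiple of $s$. We may assume that $s|z|$ is large, since otherwise Lemma~\ref{lm:conc} is trivial. Then the stopping does not occur, and Lemma~\ref{lm:conc} follows.

The integrals of $\max(1,|Z|)$ between successive updates are independent standard exponential variables, independent of $(z(n))_n$. This gives the asymptotics of $n(t)$. It also shows that $\G$ coincides almost surely with the event that $\int_0^\infty\min(1,e^{-\delta U(t)})\,dt<\infty$ for all $\delta>0$.

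When $U(j)$ is large, Lemma~\ref{lm:conc} shows that the part of this integral over $[j,j+1]$ has conditional expectation at least $ce^{-\delta U(j)}$. L\'evy's extension of the Borel--Cantelli lemma gives the convergence of the series in Lemma~\ref{lm:path}. For $\delta<1/2$, the conditional probability of $D_j>e^{(\delta-1/2)U(j)}$ is at most $C\exp(-ce^{2\delta U(j)})$, which is summable on $\G$. A second application of L\'evy's result finishes the proof. \qed

\subsection{Proof of Lemma \ref{lm:llt}}

First take $y=\Lambda(z)$. Let $\zeta$ solve $\dot\zeta=G(\zeta)$ with $\zeta(0)=x$, and let $\Gamma(t)$ be the propagator of $\dot v=DG(\zeta)v$ from time $t$ to time $1$. Put $\Delta=Z-N\zeta$, and let $\tau$ be the first time that $\|\Delta\|>N^{3/5}$. By Lemma~\ref{lm:conc}, $\P_z(\tau\le1)\le C\exp(-cN^{1/5})$. Before $\tau$, since $D^2G=O(1/N)$,
\[
d\Delta=DG(\zeta)\Delta\,dt+O(N^{1/5})\,dt+dM.
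\]
Hence on $\{\tau>1\}$,
\[
H:=\sqrt N\,(Y(1)-\Psi_1y)=D\Lambda(\zeta(1))Q(1)+O(N^{-3/10}),\qquad Q(t)=N^{-1/2}\int_0^{t\wedge\tau}\Gamma\,dM.
\]
Put $a(t)=|\zeta(t)|\sum_wp_w(x.t)\,\Gamma(t)ww^T\Gamma(t)^T$, which is positive definite by (A3). Let $\sigma(x)$ be the positive square root of $D\Lambda(\zeta(1))\big(\int_0^1a\big)D\Lambda(\zeta(1))^T$. It is a $C^1$ function of $x$.

For $h\in C^3_b$, let $h_t$ be the convolution of $h$ with the centered Gaussian law of covariance $\int_t^1a$. Before $\tau$, the martingale $Q$ jumps by $N^{-1/2}\Gamma w$ at rate $N\big(|\zeta|p_w(x.t)+O(N^{-2/5})\big)$. By Taylor's formula, the drift of $h_t(Q(t))$ is $O(\|h\|_{C^3}N^{-2/5})$. It follows that, for a standard Gaussian vector $\xi^*$,
\[
|\E h(H)-\E h(\sigma(x)\xi^*)|\le C\|h\|_{C^3}N^{-3/10}.
\]
The density of $H+N^{-\beta}\omega$ at any given point has the form $\E h(H)$ with $\|h\|_{C^3}\le CN^{(k+3)\beta}$. By the choice of $\beta$, it is within $CN^{-\beta}$ of the density of $\sigma(x)\xi^*+N^{-\beta}\omega$, and hence of that of $\sigma(x)\xi^*$.

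Finally, moving $y$ by $O(N^{-1/2-\beta})$ transforms $\xi$ by an affine map within $O(N^{-\beta})$ of the identity. This preserves the estimate. \qed

\subsection{Proof of Lemma \ref{lm:shadow}}

We prove a deterministic lemma that also serves for Proposition~\ref{pr:comp}. Write $\Psi=\Psi_1$. The group $\R^2$ acts by $(t,v)\cdot y=\Psi_t(y)+(0,v)$, and this action commutes with $\Psi$. Over $\A\times\R$ there is an invariant splitting $\hat E^s\oplus\hat E^c\oplus\hat E^u$, independent of $u$. Here $\hat E^c$ is tangent to the action, and
\[
\hat E^s=\Big\{\Big(v,-\int_0^\infty Df\,D\phi_tv\,dt\Big):v\in E^s\Big\},\qquad
\hat E^u=\Big\{\Big(v,\int_{-\infty}^0Df\,D\phi_tv\,dt\Big):v\in E^u\Big\}.
\]
The Jacobian of $\Psi_t$ on $\hat E^u$ is $\asymp e^{\Phi_t}$. Choose the unit of time so long that:
\begin{itemize}
\item for every vector $v$, the stable component of $D\Psi v$ has norm at most $\|v\|/8$;
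\item $D\Psi$ expands $\hat E^u$ by at least $8$, and reduces the distance from nearby planes to $\hat E^u$ by a factor of at least $8$;
\item $\dist(x.1,\A)\le\frac12\dist(x,\A)$ near $\A$.
\end{itemize}
The last condition can be met because $\A$ contains its weak unstable manifolds, so only the stable component of a small displacement contributes to first order.

Next fix a narrow cone field about $\hat E^u$ and small radii $r_1\ll r_2$. A \emph{disc} is a $C^1$ graph of dimension $\dim E^u$ and radius $r_1$, tangent to the cones. We use the usual graph transform property. A map $C^1$-close to $\Psi$ sends a disc to a graph tangent to the cones, and expands distances in it by at least $4$. The image contains a disc about each of its points within $r_1$ of the image of the center.

\begin{lemma}\label{lm:disc}
There are $\epsilon_1,c,C>0$ with the following property. Let $a_0,\dots,a_n\in\A\times\R$ satisfy $\|a_{j+1}-\Psi a_j\|\le\eta_j$. Let $T_j$ be within $\eta_j$ of $\Psi$ in $C^1$ on the $r_2$-ball about $a_j$, and consider orbits $y_{j+1}=T_j(y_j)$.
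\begin{itemize}
\item[(a)] If the center of a disc $\Delta_0$ is at distance $\delta_0$ from $a_0$, and $\epsilon=\delta_0+\sum\eta_j\le\epsilon_1$, then some $y_0\in\Delta_0$ satisfies $\|y_j-a_j\|\le C\epsilon$ for $j\le n$.
\item[(b)] If $a_j=\Psi_j(b,u)$, $r\le\epsilon_1/2$ and $\sum\eta_j\le cr$, then
\[
\mathrm{Leb}\{y_0:\|y_j-a_j\|\le r\text{ for all }j\le n\}\asymp e^{-\Phi_n(b)},
\]
with constants that depend on $r$ but not on $n$, $b$, $u$ or the $T_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We construct discs $\Delta_{j+1}\subset T_j\Delta_j$ with centers $w_j$, and elements $h_j\in\R^2$ with $h_0=0$. Put $\bar a_j=h_j\cdot a_j$ and $\delta_j=\|w_j-\bar a_j\|$. Decompose $D\Psi(\bar a_j)(w_j-\bar a_j)=v^s+v^c+v^u$, so that
\[
T_jw_j=\Psi\bar a_j+v^s+v^c+v^u+O(\delta_j^2+\eta_j),\qquad\|v^s\|\le\delta_j/8,\quad\|v^c\|+\|v^u\|\le C\delta_j.
\]
Obtain $w_{j+1}$ by sliding $T_jw_j$ along $T_j\Delta_j$ so as to cancel $v^u$. Since the cones are narrow, this creates an error of at most $\delta_j/8$. Choose $h_{j+1}=h_j+O(\delta_j)$ so that $h_{j+1}\cdot\Psi a_j=\Psi\bar a_j+v^c+O(\delta_j^2)$. Replacing $\Psi a_j$ by $a_{j+1}$ costs $O(\eta_j)$. Thus
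\[
\delta_{j+1}\le\delta_j/2+C\eta_j .
\]
So $\sum\delta_j\le C\epsilon$ and $\sum\|h_{j+1}-h_j\|\le C\epsilon$. For small $\epsilon_1$, these bounds allow the induction to continue up to time $n$.

Set $y_n=w_n$, and pull it back to points $y_j\in\Delta_j$. Then
\[
\|y_j-w_j\|\le\tfrac14\big(\|y_{j+1}-w_{j+1}\|+C\delta_j\big).
\]
Hence $\sum_j\|y_j-\bar a_j\|\le C\epsilon$, which proves (a).

(b) Slice the $r$-ball about $a_0$ by flat discs $\Delta_0$ parallel to $\hat E^u(a_0)$, and apply the construction to each. Let $\Delta'\subset\Delta_0$ be the preimage of $\Delta_n$. For $y_0'\in\Delta'$ we have $\|y_j'-y_j\|\le4^{j-n}\|y_n'-y_n\|$. So the numbers $\epsilon_j'=\|y_j'-\bar a_j\|+\eta_j+\delta_j$ have bounded sum.

Let $\vartheta_j$ be the distance between the tangent plane of $\Delta_j$ at $y_j'$ and $\hat E^u(\bar a_j)$. The derivative $D\Psi$ is Lipschitz, and $\hat E^u$ is Lipschitz along orbits of the action. Therefore $\vartheta_{j+1}\le\vartheta_j/2+C\epsilon_j'$, and $\sum\vartheta_j\le C$. The log-Jacobian of $T_j|_{\Delta_j}$ at $y_j'$ differs from that of $\Psi$ on $\hat E^u(\bar a_j)$ by $O(\vartheta_j+\epsilon_j')$. The latter terms sum to $\Phi_n(b)+O(1)$, because the time shifts in $h_j$ have bounded total variation. So the map $\Delta'\to\Delta_n$ has Jacobian $\asymp e^{\Phi_n(b)}$.

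Take $\epsilon_1\ll r_1$. By induction on $j$, any orbit from $\Delta_0$ that stays within $r$ of $(a_j)$ stays in the discs $\Delta_j$. It therefore starts in $\Delta'$, and Fubini's theorem gives the upper bound. If $\delta_0\le cr$, then $\|y_j-a_j\|\le r/2$. In that case the whole preimage of the $r/2$-ball about $y_n$ in $\Delta_n$ stays within $r$ of $(a_j)$, which gives the lower bound.
\end{proof}

To prove Lemma~\ref{lm:shadow}, let $b_j\in\A$ be nearest to $X(j)$, at distance $d_j$. Then $d_{j+1}\le d_j/2+D_j$, so $d_j\le\rho$ and $\sum d_j\le3\rho$. The points $a_j=(b_j,U(j))$ satisfy $\sum\|a_{j+1}-\Psi a_j\|\le C\rho$. Apply Lemma~\ref{lm:disc}(a) with $T_j=\Psi$ and with $\Delta_0$ the local strong unstable manifold of $a_0$, which lies in $\A\times\R$. \qed

\subsection{Proof of Proposition \ref{pr:comp}}

\emph{Following one orbit.} Let $r\le r_0:=\epsilon_1/4$. Consider an orbit $a_j=(b.j,u_j)=\Psi_j(b,u_0)$ with $b\in\A$, for which $\sum_{j<n}e^{-\gamma u_j}$ is sufficiently small in terms of $r$. Put
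\[
\mathcal T_n(b,u_0,r)=\{\|Y(j)-a_j\|\le r\text{ for all }j\le n\}.
\]
We claim that, for an initial law as in (a),
\begin{equation}\label{eq:tubeup}
\P\big(\mathcal T_n(b,u_0,r)\cap\Omega_n\big)\le C\kappa e^{-\Phi_n(b)}.
\end{equation}
For the uniform initial law, $u_0=\ell+1/3$ and $r\le\rho/2$, we claim that
\begin{equation}\label{eq:tubelow}
\P\big(\mathcal T_n(b,u_0,r)\big)\ge ce^{-\Phi_n(b)}.
\end{equation}

Let $\omega_j$ be independent copies of $\omega$, and let $\omega'$ be independent and uniform on $[0,1)^k$. Define
\[
\tilde Y_0=\Lambda(Z(0)+\omega'),\qquad\tilde Y_{j+1}=Y(j+1)+|Z(j)|^{-1/2-\beta}\omega_j.
\]
The density of $\tilde Y_0$ is at most $C\kappa$. In the setting of \eqref{eq:tubelow}, it is at least $c$ on the $r$-ball about $a_0$. Define $\xi_j$ by
\[
\tilde Y_{j+1}=T_j(\tilde Y_j),\qquad T_j(x,u)=\Psi(x,u)+e^{-u/2}\sigma(x)\xi_j.
\]
Suppose $Y$ has stayed within $r$ of the orbit up to time $j$. Then $|Z(j)|\asymp e^{u_j}$, and Lemma~\ref{lm:llt} applies with $y=\tilde Y_j$, conditionally on the past of both $Z$ and $\tilde Y$. Moreover, the bound on $D_j$ in $\Omega_n$ forces $\|\xi_j\|\le Ce^{\gamma u_j}$. On this ball, the conditional law of $\xi_j$ lies between the two deterministic measures
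\[
\nu_j^\pm(d\xi)=\big((2\pi)^{-k/2}e^{-\|\xi\|^2/2}\pm Ce^{-\beta u_j}\big)^+\,\mathbf 1\{\|\xi\|\le Ce^{\gamma u_j}\}\,d\xi .
\]
Since $\beta=(k+1)\gamma$, their masses are $1+O(e^{-\gamma u_j})$. The products of these masses over $j<n$ therefore lie in $[1/2,2]$.

Conditioning backwards from time $n$, we can bound the left side of \eqref{eq:tubeup} by
\[
C\kappa\int\mathrm{Leb}\{y_0:\|y_j-a_j\|\le2r\text{ for all }j\le n\}\ \prod_{j<n}\nu_j^+(d\xi_j),
\]
where $y_{j+1}=T_j(y_j)$. Conversely, if $\tilde Y$ stays within $r/2$ of the orbit, then by induction $Y$ stays within $r$. So the left side of \eqref{eq:tubelow} is bounded below by the same expression with $c$, $r/2$ and $\nu_j^-$ in place of $C\kappa$, $2r$ and $\nu_j^+$. For $\xi_j$ in the support of $\nu_j^\pm$, the map $T_j$ is within $Ce^{(\gamma-1/2)u_j}\le Ce^{-\gamma u_j}$ of $\Psi$ in $C^1$ near $a_j$. Lemma~\ref{lm:disc}(b) now gives both claims.

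\emph{Covering.} Let $\mathcal C$ be a family of pairs $(b,n)$, and fix a small $r$. Proceeding by increasing $n$, choose a maximal subfamily $\mathcal C'$ whose balls $B_n(b,r)$ are disjoint. For each $(b',n')\in\mathcal C$ there is then $(b,n)\in\mathcal C'$ with $n\le n'$ and $b'\in B_n(b,2r)$.

For (a), take $\rho$ so small that the bound in Lemma~\ref{lm:shadow} is at most $r_0/3$. A path that realizes the event at time $n$ is within $r_0/3$ of the orbit of some $(b,u)$ up to time $n$, with $|u-\ell|\le1$. Let $\mathcal C$ consist of the resulting pairs $(b,n)$, and choose $r$ small using (H1). The event is then covered by the events $\mathcal T_n(b,u_0,r_0)\cap\Omega_n$, where $(b,n)\in\mathcal C'$ and $u_0-\ell$ ranges over a fixed finite grid in $[-1,1]$. These orbits satisfy $\sum_{j<n}e^{-\gamma u_j}\le C\epsilon_0$. By \eqref{eq:tubeup} and (H3), the probability is at most $C\kappa\sum_{\mathcal C'}\mu(B_n(b,r))$. The balls are disjoint, and $(F_j)_{j\le n}\in E^+$ on each of them. This proves (a).

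For (b), let $\mathcal C=\{(b,n):(F_j(b))_{j\le n}\in E\}$ and take $r\le\rho$. By (H3),
\[
\sum_{\mathcal C'}e^{-\Phi_n(b)}\ge c\sum_{\mathcal C'}\mu(B_n(b,2r))\ge c\,\mu\big(\exists n:(F_j)_{j\le n}\in E\big).
\]
Any two orbit segments of $\mathcal C'$ are more than $r$ apart at some common integer time. So the events $\mathcal T_n(b,\ell+1/3,r/3)$ are disjoint. Each implies $(U(j)-\ell)_{j\le n}\in E^+$, and summing \eqref{eq:tubelow} proves (b). \qed

\subsection{Proof of Lemma \ref{lm:srb}}

We use symbolic dynamics (Bowen, 1973, 1975; Bowen and Ruelle, 1975). The flow on $\A$ is a H\"older factor of the suspension of a mixing subshift of finite type under a positive H\"older roof. The measure $\mu$ is the image of the suspension of a Gibbs measure $\m$. Cylinders satisfy $\m[ww']\le C\m[w]\m[w']$. Also $\m(H\cap H')\ge c\,\m(H)\m(H')$ whenever $H$ and $H'$ depend on blocks of symbols separated by a sufficiently long fixed gap.

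Let $W_n$ be the integral of $f$ over the first $n$ laps of the suspension. After a uniformly bounded change, $W_n$ is a function $W(w)$ of the word $w$ formed by the first $n$ symbols, and $W(ww')=W(w)+W(w')+O(1)$. The roof is bounded above and below. It therefore suffices to prove each assertion for $W_n$ under $\m$, and we redefine $I_s$ and $R_n$ accordingly.

If $P(t)<0$, the Gibbs property gives
\begin{equation}\label{eq:mgf}
\int e^{-tW_n}\,d\m\le Ce^{-cn}.
\end{equation}
By (H2), this applies to small $t>0$. Markov's inequality then gives $\m(W_n\le cn)\le Ce^{-cn}$. All the properties that we use are unchanged when words are read backwards. So each tail bound proved for $I_1$ also holds for $R_n$, uniformly in $n$.

\emph{(a)} Every word can be completed to a periodic word by a bounded number of symbols. Periodic orbits have nonnegative averages, so $W\ge-C$. If $W_j>cj$ for all $j\ge n\ge1$, then $I_s\le Cn$. This gives the exponential tail, and the Borel--Cantelli lemma gives $R_n=O(\log n)$.

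Lift a measure with $\nu(f)=0$ to the subshift. By Jensen's inequality, the mean of $R_l$ under the lift is at least $cl$. So some word of length $l$ forces $R_n\ge cl$ whenever it ends at position $n$. Its $\m$-measure is at least $e^{-Cl}$. For $l=\lfloor\epsilon i\rfloor$ with $\epsilon$ small, this word occurs in the block $[2^i,2^{i+1})$ with probability at least
\[
1-(1-ce^{-Cl})^{c2^i/l}\to1 .
\]
Almost surely this happens for infinitely many $i$, so $\limsup R_n/\log n>0$.

\emph{(b)} Since $P(\theta)=0$, there is a Gibbs probability measure $\m_\theta$ with $\m_\theta[w]\asymp e^{-\theta W(w)}\m[w]$. Since $P(\theta/2)<0$, \eqref{eq:mgf} gives
\begin{equation}\label{eq:half}
\int e^{\theta W_n/2}\,d\m_\theta\asymp\int e^{-\theta W_n/2}\,d\m\le Ce^{-cn}.
\end{equation}
For $a\ge0$, let $\tau_a$ be the first $n$ with $W_n\le-a$. The words ending at $\tau_a$ define disjoint cylinders, on which $W=-a+O(1)$. Hence
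\begin{equation}\label{eq:tilt}
\m(H)\asymp e^{-\theta a}\,\m_\theta(H)\quad\text{for every union $H$ of these cylinders.}
\end{equation}
In particular, $\m(\tau_a<\infty)\le Ce^{-\theta a}$.

Given the word up to the first visit of $W$ to an interval of length $2$, the expected number of later visits is bounded under both measures, by \eqref{eq:half}. This proves the first bound in \eqref{eq:up}. It also shows that $\sum_{j\le\tau_a}e^{-s(W_j+a)}$ has bounded $\m_\theta$-expectation. Together with \eqref{eq:half}, this shows that for large $C_0$ the event
\[
H=\Big\{\tau_a\le C_0(a+1),\ \sum_{j\le\tau_a}e^{-s(W_j+a)}\le C_0\Big\}
\]
has $\m_\theta(H)\ge1/2$. By \eqref{eq:tilt}, $\m(H)\asymp e^{-\theta a}$, which proves \eqref{eq:low}.

For the second bound in \eqref{eq:up} we may assume $a\ge0$. For $i\ge0$, let $N_i=\#\{j:W_j\le i-a\}$. Conditioning on the first such $j$ and using \eqref{eq:half}, we get
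\[
\m\big(N_i>K(i+1)\big)\le Ce^{-\theta(a-i)}e^{-cK(i+1)}.
\]
For large $K$, these probabilities sum to at most $Ce^{-\theta a}$. Outside these events $I_s\le Ce^{sa}$, because $W$ has bounded increments. This proves the bound. The convergent case of the integral test follows from $\m(R_n>\epsilon\psi(n))\le C(\epsilon\psi(n))^{-\theta}$ and the Borel--Cantelli lemma.

For the divergent case, let $H_j$ be the event $H$ shifted by $j$. On $H_0\cap H_j$, either $\tau_a\le j$, or $W$ falls after time $j$ by at least $\max(a,a+W_j)-C$. Conditioning on the first $j$ symbols gives
\[
\m(H_0\cap H_j)\le Ce^{-2\theta a}+Ce^{-\theta a}\int\min(1,e^{-\theta W_j})\,d\m\le Ce^{-2\theta a}+Ce^{-\theta a}e^{-cj},
\]
where the last step uses \eqref{eq:half}. The second moment method then yields
\begin{equation}\label{eq:second}
\m\Big(\bigcup_{j<T}H_j\Big)\ge c\min(1,Te^{-\theta a}).
\end{equation}

Fix a large $K$, and put $a_i=\log(K\psi(2^{i+1}))$. Divergence of the integral implies
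\[
\sum_i\min(1,2^ie^{-\theta a_i})=\infty.
\]
The indices with $C_0(a_i+1)>2^{i-2}$ contribute a finite amount, and we discard them. For the others, consider the union of the $H_j$ over $2^i\le j<3\cdot2^{i-1}$, with $a=a_i$. These events depend on disjoint blocks separated by growing gaps. By \eqref{eq:second} and the conditional Borel--Cantelli lemma, infinitely many of them occur almost surely. The $i$th gives some $n\in[2^i,2^{i+1}]$ with $R_n\ge ce^{a_i}\ge cK\psi(n)$. Since $K$ is arbitrary, $\limsup R_n/\psi(n)=\infty$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Adam, E. (2016). Criterion for unlimited growth of critical multidimensional stochastic models. \emph{Adv. Appl. Probab.} 48; arXiv:1502.04046.
\item Bakhtin, Y. (2011). Noisy heteroclinic networks. \emph{Probab. Theory Related Fields} 150, 1--42.
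\item Bena\"im, M. (1999). Dynamics of stochastic approximation algorithms. \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, 1--68.
\item Bena\"im, M., Schreiber, S.\,J., Tarr\`es, P. (2004). Generalized urn models of evolutionary processes. \emph{Ann. Appl. Probab.} 14, 1455--1478.
\item Bowen, R. (1973). Symbolic dynamics for hyperbolic flows. \emph{Amer. J. Math.} 95, 429--460.
\item Bowen, R. (1975). \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}. Lecture Notes in Math. 470.
\item Bowen, R., Ruelle, D. (1975). The ergodic theory of Axiom A flows. \emph{Invent. Math.} 29, 181--202.
\item Faure, M., Schreiber, S.\,J. (2015). Convergence of generalized urn models to non-equilibrium attractors. \emph{Stochastic Process. Appl.} 125, 3053--3074; arXiv:1409.6122.
\item Fisher, T., Hasselblatt, B. (2019). \emph{Hyperbolic Flows}. European Mathematical Society.
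\item Franco, E. (1977). Flows with unique equilibrium states. \emph{Amer. J. Math.} 99, 486--514.
\item Goldie, C.\,M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1, 126--166.
\item Grey, D.\,R., Lu, Z. (1993). The asymptotic behaviour of extinction probability in the Smith--Wilkinson branching process. \emph{Adv. Appl. Probab.} 25, 263--289.
\item Kersting, G. (2017). On recurrence and transience of multivariate near-critical stochastic processes. \emph{Electron. Commun. Probab.} 22; arXiv:1605.04064.
\item Kesten, H. (1973). Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131, 207--248.
\item Kesten, H. (1975). Sums of stationary sequences cannot grow slower than linearly. \emph{Proc. Amer. Math. Soc.} 49, 205--211.
\item Kifer, Y. (1988). \emph{Random Perturbations of Dynamical Systems}. Birkh\"auser.
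\item Kurtz, T.\,G. (1971). Limit theorems for sequences of jump Markov processes approximating ordinary differential processes. \emph{J. Appl. Probab.} 8, 344--356.
\item Rovella, A. (1993). The dynamics of perturbations of the contracting Lorenz attractor. \emph{Bol. Soc. Brasil. Mat.} 24, 233--259.
\item Schreiber, S.\,J. (2001). Urn models, replicator processes, and random genetic drift. \emph{SIAM J. Appl. Math.} 61, 2148--2167.
\end{list}

\end{document}
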